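\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Hyperelliptic Prym varieties and separation of variables in the quartic
H\'enon--Heiles system 1:12:16\footnote{{\small AMS Subject Classification 14H70, 14H40, 70H06, 70H20}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generic complex invariant manifolds of the cubic H\'enon--Heiles systems (i) and (iii) are known to be open
subsets of the Prym variety of a trigonal curve. We extend this description to the quartic system 1:12:16 with two
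inverse square terms, which has both cubic systems as limits, and find its canonical separating variables for all
values of the parameters. This solves a problem of Conte, Musette and Verhoeven.

For the quartic and the cubic systems we determine the divisor that must be removed from the Prym variety, on every
level with a smooth spectral curve. B\"acklund transformations are given as explicit translations on the Jacobian of
the separation curve.
\end{abstract}

\section{Introduction}
When the spectral curve of an integrable system has an involution, the motion usually takes place on a Prym variety.
For a double cover of a hyperelliptic curve with two branch points, this variety is the Jacobian of a second
hyperelliptic curve \cite{Mum, Dal, Levin}. That curve is a natural candidate for a separation of variables, but knowing
it does not yet provide canonical coordinates on the phase space.

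Enolski, Fedorov and Hone \cite{EFH} studied this situation for the cubic H\'enon--Heiles systems of Sawada--Kotera and
Kaup--Kupershmidt type, called the cases (i) and (iii). They proved that a generic complex invariant manifold, taken modulo a
sign change, is an open subset of the Prym variety of a trigonal curve of genus 4, and that the B\"acklund
transformation of \cite{CHM} is a translation on it. They relied on the separating variables found in \cite{RGC, VMC}
(see \cite{PS} for a recent account). The open subset was not specified, and the description of the translation
by a divisor on the separation curve was left open.

Both cubic systems are limits of the quartic system 1:12:16 \cite{RDG, BEF} with the Hamiltonian
\begin{equation} \label{H}
H=\frac{p_1^2+p_2^2}{2}-\frac{\omega}{8}(4q_1^2+q_2^2)-\frac{16q_1^4+12q_1^2q_2^2+q_2^4}{32}
-\frac{k_1^2}{2q_1^2}-\frac{2k_2^2}{q_2^2}.
\end{equation}
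Conte, Musette and Verhoeven \cite{CMV1, CMV2} expressed its general solution in genus 2 functions by a chain of
transformations leading to the fourth order equations of the cubic cases. That chain is not canonical.
Separating variables were known only for $k_1k_2=0$, and finding them for $k_1k_2\ne 0$ is the second open problem in
\cite[Section 7]{CMV2}. It is still listed as unsolved in \cite{Sot}, and we know of no later solution.

In the present paper we separate the Hamilton--Jacobi equation of \eqref{H} for all $\omega,k_1,k_2\in\CC$
(Theorem \ref{sep}), on a curve whose Jacobian is the Prym variety of a trigonal spectral curve.
For $k_1k_2\ne0$ no separation of St\"ackel type exists on this curve (Proposition \ref{noSt}).
Next, we prove that {\it every} invariant manifold with a smooth spectral curve is the Prym variety minus an explicit
divisor. This is done for \eqref{H} with $k_1\ne 0$ and for both cubic cases (Theorem \ref{inv}), so it contains and sharpens the
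result of \cite{EFH}. Finally, we construct a three-valued B\"acklund transformation of \eqref{H} and find the divisor asked for in \cite{EFH}.

\section{A trigonal curve and its hyperelliptic Prym variety}
Let $\omega,a,b,c,e\in\CC$ and $G(x)=x^3+\omega x^2+ax+b$. Consider the curves
\begin{align}
\cS\,:&\quad \eta^3+\omega\la\eta^2+(a\la^2-c)\eta-\la^5+b\la^3-e\la=0, \label{S}\\
\cK\,:&\quad w^2=cx+e,\qquad v^2=G(x)+2w. \label{K}
\end{align}
For $\la\neq0$ the substitution $x=\eta/\la$ turns \eqref{S} into
\begin{equation} \label{S4}
\la^4-G(x)\la^2+cx+e=0 .
\end{equation}
We call $\cS$ {\it smooth} if the affine curve \eqref{S} is nonsingular, and we use the same letters for the smooth completions.
If $\cS$ is smooth, then $(c,e)\ne(0,0)$, the genus of $\cS$ is 4, and the involution $\upsilon(\la,\eta)=(-\la,-\eta)$ fixes only
$O=(0,0)$ and the single point $\infty$. Hence $\Prym(\cS,\upsilon)=(1-\upsilon)\Jac(\cS)$ has dimension 2.

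In this case $\cK$ is smooth too. Indeed, at a singular point one would have $v=0$, $c+wG'(x)=0$ and $w\ne0$, and then
$\la^2=-w$ would give a singular point of \eqref{S4}. If $c\ne0$, then $v^2$ is a sextic in $w$ and $\cK$ has genus 2. If $c=0$, then
$\cK$ is the disjoint union of two elliptic curves, and $\Jac(\cK)$ means their product. In both cases $\cK$ has two infinite points
$\infty_\pm$, and $\iota:v\mapsto -v$ acts on $\Jac(\cK)$ as $-1$.

Let $\cA$ be the variety of divisor classes of degree 2 on $\cK$ (of degree 1 on each component if $c=0$). We identify it with
$\Jac(\cK)$ by subtracting $E=\infty_++\infty_-$. For $Q=(\la,x\la)\in\cS$ and $P=(x,w,v)\in\cK$ put
\begin{equation} \label{phi}
\begin{aligned}
\phi(Q)&=\Big(x,\,w,\,\la+\frac w\la\Big)+\Big(x,\,-w,\,\la-\frac w\la\Big),\qquad w^2=cx+e,\\
\psi(P)&=(\la_1,x\la_1)+(\la_2,x\la_2),
\end{aligned}
\end{equation}
where $\la_1,\la_2$ are the roots of $\la^2-v\la+w$. These are divisors on $\cK$ and on $\cS$ respectively, since the left hand side of
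\eqref{S4} is $(\la^2+w)^2-(G+2w)\la^2$. Both correspondences extend to the complete curves and induce homomorphisms of the Jacobians.

\begin{theorem} \label{prym}
Let $\cS$ be smooth.
\begin{description}
\item{(a)} $\psi$ is an isomorphism of $\Jac(\cK)$ onto $\Prym(\cS,\upsilon)$.
\item{(b)} It maps the class $\phi(Q)-E$ to $Q-\upsilon(Q)$ for every $Q\in\cS$.
\end{description}
\end{theorem}

\paragraph{Remark.} The correspondence \eqref{phi} is an instance of the bigonal construction \cite{Pan, Don}, and the existence of
an isomorphism as in (a) is known \cite{Mum, Dal, Levin, EFH}. We include a proof because we need the explicit form (b).
\medskip

\noindent{\it Proof of Theorem} \ref{prym}. The fibre of $x$ through $Q$ consists of the points with first coordinates $\pm\la,\pm w/\la$,
while $\psi\phi(Q)$ consists of those with $\la,\la,\pm w/\la$. So $\psi\phi(Q)$ is $Q-\upsilon(Q)$ plus a fibre, and
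$\psi\phi=1-\upsilon$ on $\Jac(\cS)$. By comparing dimensions, $\phi$ is surjective and the image of $\psi$ is the Prym variety.

Now let $\psi\phi(\delta)=0$, so that $\upsilon\delta=\delta$. By Hilbert's Theorem 90, the class $\delta$ contains an invariant
divisor. It is therefore an element of $(1+\upsilon)\Jac(\cS)$ plus a multiple of $O-\infty$. The function $\la$ has the divisor
$O+O'+\upsilon(O')-3\infty$ with $O'=(0,\sqrt c)$, so $O-\infty$ also lies in $(1+\upsilon)\Jac(\cS)$. As
$\phi\upsilon=\iota\phi=-\phi$, we get $\phi(\delta)=0$, which proves (a).

For (b) it suffices to check that $\phi(\infty)=E$. This is clear for $c=0$. For $c\ne0$ one has $w/\la^2\to0$ as $Q\to\infty$, so
$v/w^3$ has opposite limits at the two points of $\phi(Q)$. $\square$
\medskip

Thus the irreducible curve $D=\phi(\cS)\subset\cA$ is the Abel--Prym curve. Let $\Theta_\pm\subset\cA$ be the curves formed by the
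classes $\infty_\pm+P$. Writing the points of $\cA$ as $P_1+P_2$ with $P_j=(x_j,w_j,v_j)$, consider the function
\begin{equation} \label{zfun}
z=\frac{w_1-w_2}{x_1-x_2}=\begin{cases} c/(w_1+w_2), & c\ne0,\\ 2\sqrt e/(x_1-x_2), & c=0.\end{cases}
\end{equation}
If $x_1=x_2$ and $w_1=-w_2\neq0$, then $P_1+P_2=\phi(Q)$ with $\la=(v_1+v_2)/2$. Hence the polar divisor of $z$ is $D$. Its zero divisor is
$\Theta_++\Theta_-$ for $c\ne0$ and twice that for $c=0$. In both cases $D$ is numerically equivalent to $2\Theta$, where $\Theta$ is the
theta divisor.

\subsection{An affine model of the Prym variety and a Lax pair}
In $\CC^5$ with coordinates $\xi,\chi,z,\zeta,s$ set $f=\xi^2+\omega\xi+a+2z$, and let $\cM$ be given by
\begin{equation} \label{M}
\begin{gathered}
b=\chi^2-\xi f-2s,\qquad c=\zeta^2+2zs-z^2(\xi+\omega),\\
e=s^2-z^2f-\xi\zeta^2+2z\zeta\chi .
\end{gathered}
\end{equation}
Consider the system
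\begin{equation} \label{flow}
\begin{gathered}
\dot\xi=-2\chi,\qquad \dot\chi=-G'(\xi)-3z,\qquad \dot z=-\zeta,\\
\dot\zeta=s-z(2\xi+\omega),\qquad \dot s=\zeta\xi-z\chi .
\end{gathered}
\end{equation}
Multiplying out the matrices, one finds that it is equivalent to $\dot L=[N,L]$ with
\begin{equation} \label{Lax}
\begin{gathered}
L(\la)=\begin{pmatrix}
-\zeta-\la(\xi+\omega) & \la^2-\la\chi+s-z(\xi+\omega) & -\la f-\zeta(\xi+\omega)\\
z & \la\xi & \la^2+\la\chi+s\\
\la & z & \zeta \end{pmatrix},\\
N(\la)=\begin{pmatrix} 0&\xi&\la+\chi\\ 1&0&2\xi+\omega\\ 0&1&0\end{pmatrix}.
\end{gathered}
\end{equation}
The equation $\det(\eta I-L)=0$ is \eqref{S} with $b,c,e$ given by \eqref{M}. In particular, the flow preserves $\cM$.

For $z\ne0$ introduce the polynomials
\begin{equation} \label{wvR}
w(x)=zx+s,\qquad v(x)=\chi+\frac\zeta z(x-\xi),\qquad R(x)=\frac{w(x)^2-cx-e}{z^2}.
\end{equation}
Expansion in powers of $x-\xi$ shows that the three equations \eqref{M} are equivalent to
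\begin{equation} \label{key}
G(x)+2w(x)-v(x)^2=(x-\xi)R(x).
\end{equation}
So the roots $x_1,x_2$ of $R$ give two points $P_j=(x_j,w(x_j),v(x_j))$ of $\cK$. We denote by $\Phi$ the resulting map, with value
$P_1+P_2\in\cA$. For the cubic case (iii) it is the substitution of \cite{RGC, VMC}.

\begin{proposition} \label{model}
If $\cS$ is smooth, then $\Phi$ extends to an isomorphism $\cM\to\cA\setminus D$. It takes \eqref{flow} to the linear flow
\begin{equation} \label{AJ}
\frac{dx_1}{v_1}+\frac{dx_2}{v_2}=2\,dt,\qquad \frac{dx_1}{v_1w_1}+\frac{dx_2}{v_2w_2}=0 .
\end{equation}
\end{proposition}

Here and in Section 3 we extend maps along the flow, a device familiar from \cite{AvMV}.

\begin{lemma} \label{ext}
Let $V$ be an affine algebraic set with a regular vector field, and let $V^\circ\subset V$ be a Zariski open set that meets every
trajectory. Let $\Phi:V^\circ\to\cA$ be an open embedding that takes the field to a constant field $\mathbf u$.
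Then $\Phi$ extends to an open embedding of $V$, and $\cA\setminus\Phi(V)$ is a union of curves.
\end{lemma}

\noindent{\it Proof.} Let $g^t$ be the local flow. For $p\in V$ we have $g^t(p)\in V^\circ$ for all $t$ in a small punctured disc, and
$\Phi(g^t(p))-t\mathbf u$ does not depend on $t$. Take this point as $\Phi(p)$. Then $V$ is smooth, $V^\circ$ is dense, and $\Phi$ is locally
biholomorphic. It is injective, because the same $t$ can be used for any two points. Being rational and holomorphic, it is regular, hence
an open embedding. The complement of an affine open subset of $\cA$ has pure codimension one. $\square$
\medskip

\noindent{\it Proof of Proposition} \ref{model}. A class outside $D\cup\Theta_+\cup\Theta_-$ contains exactly one effective divisor
$P_1+P_2$. Its points are finite, and either $x_1\ne x_2$, or $P_1=P_2$ and $x$ is a local coordinate there. Let $w(x),v(x)$ be the
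linear polynomials interpolating $w,v$ on this divisor. The slope of $w(x)$ is \eqref{zfun}, which is not zero. The monic cubic
$G+2w-v^2$ is divisible by $(x-x_1)(x-x_2)$, and its third root defines $\xi$. By \eqref{key}, this construction inverts $\Phi$. So
$\cM\cap\{z\ne0\}\cong\cA\setminus(D\cup\Theta_+\cup\Theta_-)$.

By \eqref{flow}, $\dot zx+\dot s=-zv(x)$. Differentiating $w(x_1)^2=cx_1+e$ and using $c=z(w_1+w_2)$, we obtain
$\dot x_1=2v_1w_1/(w_1-w_2)$, and symmetrically for $\dot x_2$. This gives \eqref{AJ}. The forms $dx/v$ and $dx/(vw)$ are a basis of the
holomorphic differentials on $\cK$.

On a trajectory contained in $z=0$ we would have $\zeta=s=0$ and so $c=e=0$. Hence Lemma \ref{ext} applies. The image of $\cM$ does not meet
$D$, where $z$ has a pole. The set $z=0$ in $\cM$ is given by $\zeta^2=c$, $(\xi,s,\chi)\in\cK$, and consists of two disjoint curves. They are mapped
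injectively into $\Theta_+\cup\Theta_-$, so one is dense in $\Theta_+$ and the other in $\Theta_-$. Therefore the complement of the image is $D$. $\square$

\section{The quartic H\'enon--Heiles system 1:12:16}
The cubic Hamiltonians (i) and (iii) are, respectively,
\begin{align*}
H_1&=\tfrac12(p_1^2+p_2^2)+\tfrac16q_1^3+\tfrac12q_1q_2^2-\frac{\ell^2}{2q_2^2},\\
K_1&=\tfrac12(p_1^2+p_2^2)+\tfrac43q_1^3+\tfrac14q_1q_2^2-\frac{2\ell^2}{q_2^2}.
\end{align*}
Confluences from the quartic to the cubic cases are known (cf.\ \cite{CM}). Here they can be seen by replacing the cubic part
$\alpha q_1^3+\beta q_1q_2^2$ with
$$
\frac{\alpha r^3}{(1+\varepsilon q_1)^2}+\beta rq_2^2+\varepsilon\gamma q_2^4,\qquad r=q_1+\tfrac12\varepsilon q_1^2,
$$
where $\gamma=1/3$ in case (i) and $\gamma=1/96$ in case (iii). For $\varepsilon\ne0$, in the coordinates $q_1+1/\varepsilon$ and $q_2$ (interchanged
in case (i)), the result is \eqref{H} up to a scaling and an additive constant. If $\ell\ne0$, then $k_1k_2\ne0$.

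\subsection{Lax pair and spectral curve}
The invariants of the sign changes $(q_j,p_j)\mapsto(-q_j,-p_j)$,
\begin{align*}
X_1&=q_1^2, & Y_1&=q_1p_1, & Z_1&=p_1^2-k_1^2/q_1^2,\\
X_2&=q_2^2/4, & Y_2&=q_2p_2/2, & Z_2&=p_2^2-4k_2^2/q_2^2,
\end{align*}
satisfy $Y_j^2-X_jZ_j=k_j^2$. The Hamiltonian and the known second integral ($1/16$ of the one in \cite{CMV2}) become
\begin{equation} \label{HK}
\begin{aligned}
2H&=Z_1+Z_2-X_1^2-3X_1X_2-X_2^2-\omega(X_1+X_2),\\
K&=Z_1Y_2^2-2Y_1Y_2T+X_1T^2+k_1^2X_2^2,
\end{aligned}
\end{equation}
where $2T=Z_2+X_2(X_1+2X_2+\omega)$.
With $\Omega_1=2X_1+3X_2+\omega$ and $\Omega_2=3X_1+2X_2+\omega$, the equations of motion read
\begin{align*}
\dot X_1&=2Y_1, & \dot Y_1&=Z_1+X_1\Omega_1, & \dot Z_1&=2Y_1\Omega_1,\\
\dot X_2&=Y_2, & \dot Y_2&=T+X_1X_2, & \dot Z_2&=Y_2\Omega_2 .
\end{align*}
Now put
$$
m=\frac{Y_1+k_1}{X_1}=\frac{p_1}{q_1}+\frac{k_1}{q_1^2},\qquad n=Y_2-mX_2-k_1,
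$$
so that $Y_1=mX_1-k_1$ and $Z_1=m^2X_1-2k_1m$, and define
\begin{equation} \label{map}
\begin{gathered}
\xi=m^2-X_1-2X_2-\omega,\qquad \chi=m\xi+n,\qquad z=mY_2-T,\\
\zeta=mz-k_1X_2,\qquad s=-zX_2-k_1(n+k_1).
\end{gathered}
\end{equation}

\begin{proposition} \label{red}
The functions \eqref{map} satisfy \eqref{M} and \eqref{flow} with
\begin{equation} \label{par}
a=2H,\qquad b=k_1^2+k_2^2,\qquad c=K,\qquad e=k_1^2k_2^2 .
\end{equation}
Thus \eqref{Lax} is a Lax pair for \eqref{H}, with the spectral curve
$$
\eta^3+\omega\la\eta^2+(2H\la^2-K)\eta=\la(\la^2-k_1^2)(\la^2-k_2^2).
$$
\end{proposition}

\noindent{\it Proof.} Substitution of the definitions gives
$2H+2z-2mn=X_2^2+\xi(X_1+2X_2)$ and $k_2^2-2zX_2-(Y_2-mX_2)^2=-\xi X_2^2$. With $a,b$ from \eqref{par}, these relations mean that
\begin{equation} \label{two}
f=\xi m^2+2mn+X_2^2,\qquad b+2s=n^2-\xi X_2^2 .
\end{equation}
Hence $\chi^2-\xi f=b+2s$, and
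\begin{align*}
\zeta^2+2zs-z^2(\xi+\omega)&=X_1z^2-2k_1Y_2z+k_1^2X_2^2=K,\\
s^2-z^2f-\xi\zeta^2+2z\zeta\chi&=s^2+k_1^2(n^2-\xi X_2^2)-(zX_2+k_1n)^2\\
&=s^2+k_1^2(b+2s)-(s+k_1^2)^2=k_1^2k_2^2 .
\end{align*}
Next, $\dot m=\Omega_1-m^2$ and $\dot T=Y_2\Omega_1+X_2Y_1$. It follows that $\dot z=-\zeta$, $\dot\xi=-2\chi$ and
$$
\dot m=m^2-2\xi-X_2-\omega,\qquad \dot n=X_2(\xi-X_2)-z,\qquad \dot X_2=n+mX_2+k_1 .
$$
Differentiating $\chi,\zeta,s$ in \eqref{map} and using \eqref{two}, we get the other three equations \eqref{flow}. $\square$
\medskip

For generic values of $H,K$ the spectral curve is smooth. This follows from Bertini's theorem, since the base points lie on $\eta=0$, where the
$\eta$-derivative of its equation is $2H\la^2-K$.

\subsection{Separation of variables}
\begin{theorem} \label{sep}
Let $\omega,k_1,k_2$ be arbitrary, let $x_1,x_2$ be the roots of the quadratic equation
\begin{equation} \label{xj}
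(zx+s)^2=Kx+k_1^2k_2^2,
\end{equation}
and put
\begin{equation} \label{yj}
y_j=\frac{v_j}{2x_j},\qquad v_j=mx_j+n-\frac{k_1X_2}{z}\,(x_j-\xi).
\end{equation}
\begin{description}
\item{(a)} On a dense open set these are local canonical coordinates:
$\sum dx_j\wedge dy_j=\sum dq_j\wedge dp_j$.
\item{(b)} For $j=1,2$ they satisfy the separation relations
\begin{equation} \label{seprel}
\big(4x_j^2y_j^2-x_j^3-\omega x_j^2-2Hx_j-k_1^2-k_2^2\big)^2=4\big(Kx_j+k_1^2k_2^2\big),
\end{equation}
which define the curve $\cK$ with the parameters \eqref{par}. The motion is given by \eqref{AJ}.
\item{(c)} Conversely, let $w(x),v(x)$ in \eqref{wvR} interpolate the points $P_1,P_2\in\cK$, with
$\xi=(\zeta/z)^2-x_1-x_2-\omega$. Then, with $\sigma=s+k_1^2+k_1\chi$,
$$
m=\frac{z\zeta-k_1\sigma}{z^2-k_1^2\xi},\qquad q_2^2=4\,\frac{k_1\xi\zeta-z\sigma}{z^2-k_1^2\xi},\qquad
q_1^2=m^2-\frac{q_2^2}{2}-\xi-\omega .
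$$
\end{description}
\end{theorem}

\paragraph{Remark.} It follows that
$$
\Sigma=\int^{x_1}\frac{v\,dx}{2x}+\int^{x_2}\frac{v\,dx}{2x},
$$
with fixed lower limits, is a separated complete integral of the Hamilton--Jacobi equation. The symplectic form equals
$dt_1\wedge dH+dt_2\wedge dK$, where
\begin{equation} \label{angles}
t_1=\frac{\partial\Sigma}{\partial H}=\sum_j\int^{x_j}\frac{dx}{2v},\qquad
t_2=\frac{\partial\Sigma}{\partial K}=\sum_j\int^{x_j}\frac{dx}{4vw}.
\end{equation}
The cubic systems are separated on the same family of curves. There the integrals are $b,e$ and the momenta are proportional to $v_j$,
whereas here the integrals are $a,c$ and the momenta are $v_j/(2x_j)$.
\medskip

\noindent{\it Proof of Theorem} \ref{sep}. Equation \eqref{xj} is $R(x)=0$, and $v_j=v(x_j)$. So (b) follows from Proposition \ref{red},
\eqref{key} and the derivation of \eqref{AJ}. In (c), the formula for $\xi$ is the coefficient of $x^2$ in \eqref{key}. The rest is obtained by solving the
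linear equations $zm-k_1X_2=\zeta$ and $zX_2-k_1\xi m=-\sigma$ contained in \eqref{map}.

To prove (a), we compare two lines through the point $(\xi,\chi)$ of the plane cubic $v^2=G(x)+2w(x)$. The first is $v=v(x)$, and by
\eqref{key} it meets the cubic again at $(x_j,v_j)$. The second is $v=mx+n$. By \eqref{two},
\begin{equation} \label{key0}
\begin{gathered}
G(x)+2w(x)-(mx+n)^2=(x-\xi)R_0(x),\\ R_0(x)=(x-X_2)^2-X_1x .
\end{gathered}
\end{equation}
The roots of $R_0$ are $x_j^0=u_j^2$, where $u_1,u_2$ are the parabolic coordinates, that is, the roots of $u^2-q_1u-X_2$.
Put $v_j^0=mx_j^0+n=mq_1u_j+Y_2-k_1$. Then
\begin{equation} \label{parab}
\sum_j\frac{v_j^0\,dx_j^0}{2x_j^0}=mq_1\,dq_1+(Y_2-k_1)\frac{dX_2}{X_2}=p_1dq_1+p_2dq_2+k_1\,d\log\frac{q_1}{X_2}.
\end{equation}
For $k_1=0$ the two lines coincide and (a) follows. Let $k_1\ne0$.

For either line $l(x)=l_1x+l_0$ set $\Pi=G+2w-l^2$. At a generic point of the phase space, the three roots $\rho$ of $\Pi$ are simple and non-zero.
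This is clear for \eqref{key0}, and it holds for \eqref{key} because
\begin{equation} \label{RR0}
R(x)=R_0(x)+\frac{2k_1X_2}{z}(mx+n)-\frac{k_1^2X_2^2}{z^2}(x-\xi)
\end{equation}
tends to $R_0$ as $p_2\to\infty$. Let $\delta$ be the differential on the phase space with $x$ held fixed. Then
$d\rho=-\delta\Pi(\rho)/\Pi'(\rho)$ and $\delta\Pi\wedge\delta l=\big((da+2dz)x+2ds\big)\wedge\delta l$. The last expression has degree at most 2
in $x$, while $x\Pi$ has degree 4. The residue theorem therefore gives (as in the computation of spectral Darboux coordinates, cf.\ \cite{AHH})
\begin{equation} \label{res}
\sum_\rho\frac{d\rho}{\rho}\wedge d\big(l(\rho)\big)=-\sum_\rho\Res_{x=\rho}\frac{\delta\Pi\wedge\delta l}{x\Pi}
=\Res_{x=0}\frac{\delta\Pi\wedge\delta l}{x\Pi}=\frac{2\,ds\wedge dl_0}{F-l_0^2},
\end{equation}
where $F=b+2s$.

The two values of $l_0$ are $n$ and $\nu=n+k_1\xi X_2/z$. Put $\theta=k_1+s/k_1$. Then $n+\theta=-zX_2/k_1$ by \eqref{map}, and so
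$(\nu-n)(n+\theta)=-\xi X_2^2=F-n^2$ by \eqref{two}. Thus
$$
\nu=\frac{F+\theta n}{n+\theta},\qquad \frac{\partial\nu}{\partial n}=\frac{\theta^2-F}{(n+\theta)^2},\qquad
F-\nu^2=\frac{(\theta^2-F)(F-n^2)}{(n+\theta)^2}.
$$
Since $F$ and $\theta$ depend on $s$ only, the right hand side of \eqref{res} is the same for both lines. The common root $\rho=\xi$, with
$l(\xi)=\chi$, contributes the same term to both sums. Hence
$$
\sum_j\frac{dx_j\wedge dv_j}{2x_j}=\sum_j\frac{dx_j^0\wedge dv_j^0}{2x_j^0},
$$
and (a) follows from \eqref{parab}. $\square$
\medskip

If $k_1k_2=0$, then for $x=u^2$ the curve $\cK$ becomes $v^2=u^6+\omega u^4+2Hu^2+2\sqrt K\,u+b$. This relation is linear in the integrals $H$
and $\sqrt K$, that is, of St\"ackel type. In the remaining case no choice of coordinates, of integrals, or of the origin of the Jacobian makes it linear.

\begin{proposition} \label{noSt}
Let $k_1k_2\ne0$, and let $P_1+P_2$ be the divisor of Theorem \ref{sep}, or its translate by a class depending holomorphically on $H,K$.
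Let $(\tilde x_j,\tilde y_j)$ be local holomorphic canonical coordinates whose $j$-th pair depends only on $P_j,H,K$. Then there is no non-trivial relation
$$
\alpha_0(\tilde x_1,\tilde y_1)+\alpha_1(\tilde x_1,\tilde y_1)F_1+\alpha_2(\tilde x_1,\tilde y_1)F_2=0
$$
with independent functions $F_1,F_2$ of $H,K$.
\end{proposition}

\noindent{\it Proof.} We work near a generic point, in the coordinates $x_1,x_2,a,c$. By \eqref{angles}, a translation changes
$\sum dx_j\wedge dy_j$ only by a multiple of $da\wedge dc$. Comparing the terms of the symplectic form that contain $dx_1$, and dropping the index 1, we get
$$
d\tilde x\wedge d\tilde y=\frac{dx\wedge(w\,da+dc)}{4vw}+g\,da\wedge dc .
$$
The first summand is the closed form $dx\wedge dy$, so $g=g(a,c)$. The curves $\tilde x,\tilde y=\mathrm{const}$ are tangent to the kernel of this
2-form. With a prime for $d/da$, they satisfy $c'=-w$ and $x'=-4gvw$. Differentiating $w^2=cx+e$ along them gives
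\begin{equation} \label{ode}
c''=\frac{c'^2-e}{2c}+2cg\,v .
\end{equation}
A relation as in the statement would make the solutions of \eqref{ode} straight lines in the coordinates $F_1,F_2$.

By Lie's criterion \cite{Lie}, a second order equation with this property is polynomial of degree at most 3 in the first derivative, and an equation
$r''=\Psi(r)$ has the property only if $\Psi$ is affine. Since $v^2$ is a sextic in $c'$ with simple roots, the first condition forces $g=0$.
Then $c=r^2$ turns \eqref{ode} into $r''=-e/(4r^3)$, and the second condition forces $e=0$, a contradiction. $\square$

\subsection{Complex invariant manifolds of the quartic and cubic cases}
For \eqref{H}, let $\cI\subset\CC^6$ be defined by $Y_j^2-X_jZ_j=k_j^2$ and by fixed values of the integrals \eqref{HK}. The level set in
the variables $q,p$, taken modulo the sign changes, is the part $X_1X_2\ne0$ of $\cI$.

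For the cubic systems we define $\cI\subset\CC^5$ in the same way, using $q_1,p_1$ and
$$
X=q_2^2,\qquad Y=q_2p_2,\qquad Z=p_2^2-\ell^2/q_2^2\ \text{ in case (i)},\qquad Z=p_2^2-4\ell^2/q_2^2\ \text{ in case (iii)}.
$$
The analogue of \eqref{map} for case (iii) is
\begin{equation} \label{map3}
\xi=-\frac{2q_1}3,\quad \chi=\frac{p_1}3,\quad z=\frac X{36},\quad \zeta=-\frac Y{18},\quad s=-\frac Z{18}-\frac{q_1X}{108}.
\end{equation}
For case (i) we put $m=(Y+\ell)/X$, so that $\dot m=-m^2-q_1$, and
\begin{equation} \label{map1}
\begin{gathered}
\xi=m^2+\frac{2q_1}3,\qquad \chi=m^3+mq_1-\frac{p_1}3,\qquad z=-\frac13\Big(mp_1+\frac{q_1^2}2+\frac X6\Big),\\
\zeta=mz-\frac\ell9,\qquad s=\frac{q_1z}3+\frac{\ell m}9 .
\end{gathered}
\end{equation}
Together these formulas express the known birational map between the two cases (see \cite{VMC}).
Substitution shows that both sets of functions satisfy \eqref{flow} and \eqref{M} with
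\begin{equation} \label{par3}
\omega=a=0,\qquad b=2h_1/9,\qquad c=\ell^2/81,\qquad e=h_2/81 .
\end{equation}
Here $h_1$ is the energy. In case (i), $h_2$ is the value of the integral
$$
H_2=\Big(p_1p_2+\tfrac12q_1^2q_2+\tfrac16q_2^3\Big)^2-\ell^2\Big(\frac{p_1^2}{q_2^2}+\frac{2q_1}3\Big),
$$
which is a polynomial in $q_1,p_1,X,Y,Z$. In case (iii) we take $81e$ as the second integral. After the change $\eta\to\eta/9$, the curve $\cS$ is the
spectral curve of \cite{EFH}.

To state the result for the quartic system, we use four functions on $\cM$:
$$
W=z^2-k_1^2\xi,\qquad \widetilde W=\zeta^2-k_1^2f,\qquad B=z\zeta-k_1^2\chi,\qquad C=k_1(s+k_1^2).
$$

\begin{theorem} \label{inv}
On every level with a smooth spectral curve, the divisor $P_1+P_2$ defines an open embedding of $\cI$ into $\cA\cong\Prym(\cS,\upsilon)$
that linearizes the flow. The complement of the image is:
\begin{description}
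\item{(a)} for the quartic system with $k_1\ne0$, the closure of the curve $W=B+C=0$, which is the support of an effective divisor $\Delta$
numerically equivalent to $2\Theta$;
\item{(b)} for the cubic case (i) with $\ell\ne0$, one of the theta divisors $\Theta_\pm$, namely the closure of the curve $z=0$, $\zeta=\ell/9$;
\item{(c)} for the cubic case (iii), the Abel--Prym curve $D$.
\end{description}
\end{theorem}

\paragraph{Remark.} Item (a) includes the smooth levels with $K=0$. There the Prym variety is the product of the two elliptic curves
$v^2=x^3+\omega x^2+2Hx+(k_1\pm k_2)^2$.
\medskip

\noindent{\it Proof of Theorem} \ref{inv}. (a) Let $\cI^\circ$ be the complement in $\cI$ of the set $X_1=0$, $Y_1=k_1$. On $\cI^\circ$ the function
$m=(Y_1+k_1)/X_1=Z_1/(Y_1-k_1)$ is regular. As $k_1\neq0$, the map
$$
(m,X_1,X_2,Y_2,Z_2)\mapsto(m,\xi,\chi,z,\zeta)
$$
is a polynomial automorphism of $\CC^5$: one recovers $X_2,X_1,Y_2,Z_2$ successively from $\zeta,\xi,\chi,z$. In the new coordinates the definition of $s$
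reads $Wm=B-C$. The equality $a=2H$, which is the first relation \eqref{two}, reads $Wm^2-2Bm+\widetilde W=0$. Together they are equivalent to
\begin{equation} \label{lin}
Wm=B-C,\qquad (B+C)m=\widetilde W .
\end{equation}
Once \eqref{lin} holds, Proposition \ref{red} shows that the equations \eqref{M} say exactly that $Y_2^2-X_2Z_2$ and $K$ have the prescribed
values. So $\cI^\circ$ is isomorphic to the subset \eqref{lin} of $\cM\times\CC$.

From \eqref{M} and \eqref{par} we get
$$
W\widetilde W-B^2+C^2=k_1^2(k_1^4-bk_1^2+e)=0 .
$$
At a common zero of $W,\widetilde W,B,C$ the equations \eqref{M} would give $b=2k_1^2$ and $c=ak_1^2$. Then $\la=k_1$, $x=0$ would be a singular point of
\eqref{S4}. Hence the matrix
$$
\begin{pmatrix} W & B-C\\ B+C & \widetilde W\end{pmatrix}
$$
has rank one everywhere on $\cM$, and \eqref{lin} defines a morphism $m:\cM\to{\mathbb P}^1$ that is infinite exactly where $W=B+C=0$.
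Note that $W\not\equiv0$, since $W=-k_1^2\xi$ on $z=0$. Let $\Delta$ be the closure in $\cA$ of the polar divisor of $m$ on $\cM$. By Proposition
\ref{model}, $\cI^\circ\cong\cA\setminus(D\cup\Delta)$.

The set $\cI\setminus\cI^\circ$ contains no trajectory, because $\dot X_1=2k_1$ on it. It is not empty. Indeed, choose the sign of $k_2$ so that
$k_2\ne k_1$, take $X_1=Z_2=0$, $Y_j=k_j$, and find $Z_1$ from the value of $H$. Then $K$ is a quadratic polynomial in $X_2$ with leading coefficient
$(k_1-k_2)^2$, so it takes every value.

By Lemma \ref{ext}, $\cI$ embeds into $\cA$, and the complement is a union of components of $D\cup\Delta$. It contains $\Delta$, because
$X_1+2X_2=m^2-\xi-\omega$ has a pole along each component of $\Delta$. The non-empty set $\cI\setminus\cI^\circ$ must then be mapped into the
irreducible curve $D$. So the complement is the support of $\Delta$.

It remains to find the class of $\Delta$. Define $\Delta'$ in the same way from the function $(B+C)/W$. Locally the above matrix is the product of a nowhere
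zero column and a nowhere zero row, so the zero divisor of $W$ on $\cM$ is $\Delta+\Delta'$. The involution $(\chi,\zeta)\mapsto(-\chi,-\zeta)$ acts
on $\Jac(\cK)$ as $-1$ and interchanges $\Delta$ and $\Delta'$, which are therefore numerically equivalent. At a generic point $\phi(Q)$ of $D$ we have
$\xi/z^2=(v_1-v_2)^2/(w_1-w_2)^2=\la^{-2}$, so $W/z^2=1-k_1^2/\la^2$ there. Thus $W$ has a double pole along $D$ and $\Delta+\Delta'\sim2D$.
Hence $\Delta$, like $D$, is numerically equivalent to $2\Theta$.

(b) Let $\cI^\circ$ be the complement of the set $X=0$, $Y=\ell$. The map $(m,q_1,p_1,X)\mapsto(m,\xi,\chi,z)$ is a polynomial automorphism of $\CC^4$,
and the last two formulas \eqref{map1} are equivalent to
$$
zm=\zeta+\ell/9,\qquad (\zeta-\ell/9)\,m=z\xi-2s .
$$
On $\cM$ we have $\zeta^2-\ell^2/81=z(z\xi-2s)$. So these equations determine a regular function $m$ away from the curve $z=0$, $\zeta=\ell/9$. On that
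curve they have no solution, and $q_1=\frac32(\xi-m^2)$ has a pole along it. On $\cI\setminus\cI^\circ$ we have $\dot X=2\ell\ne0$. This set is not empty:
for $X=p_1=0$, $Y=\ell$, the value of $H_2$ determines $q_1$, and the energy then determines $Z$. We conclude by Lemma \ref{ext} as in (a).

(c) The map \eqref{map3} is a polynomial automorphism of $\CC^5$ that takes $\cI$ onto $\cM$, so Proposition \ref{model} applies. $\square$

\section{B\"acklund transformations as translations on $\Jac(\cK)$}
In this section $\cS$ is smooth and $c\ne0$. For a point $Q=(\mu,\mu x_*)\in\cS$ with $\mu\ne0$, let ${\cal B}_Q$ be the translation of
$\Prym(\cS,\upsilon)$ by $Q-\upsilon(Q)$. Since $P+\iota(P)\sim E$, Theorem \ref{prym} identifies it with the translation of $\Jac(\cK)$ by
\begin{equation} \label{shift}
{\cal P}_1-{\cal P}_2,\qquad {\cal P}_1=\Big(x_*,\,w_*,\,\frac{w_*}\mu+\mu\Big),\quad
{\cal P}_2=\Big(x_*,\,-w_*,\,\frac{w_*}\mu-\mu\Big),
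\end{equation}
where $w_*^2=cx_*+e$. For fixed $\mu$, equation \eqref{S4} is cubic in $x_*$, so there are three branches.

The manifold $\cI$ and the curves of the quartic system depend only on $k_1^2$, but \eqref{map} depends on the sign of $k_1$.
The two signs give two embeddings $\Phi_\pm:\cI\to\cA$.

\begin{proposition} \label{BT}
Consider the system \eqref{H} with $k_1\ne0$.
\begin{description}
\item{1)} For fixed $\mu$ with $\mu^2\ne0,k_1^2,k_2^2$, each branch of ${\cal B}_Q$ is a canonical transformation that preserves $H$ and $K$.
\item{2)} For $Q=(k_1,0)$ one has $\Phi_-={\cal B}_Q\circ\Phi_+$.
\end{description}
\end{proposition}

\paragraph{Corollary.} Item 2) gives rational formulas for every ${\cal B}_Q$ on $\cM$, and so for the quartic and the cubic systems alike.
Move the origin of $x$ to $x_*$. This replaces $G(x),e,\xi,s$ with $G(x+x_*)$, $e+cx_*$, $\xi-x_*$, $s+zx_*$, and $Q$ with $(\mu,0)$.
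By \eqref{S4}, the new parameters have the form \eqref{par} for an auxiliary quartic system with $k_1=\mu$. Find $m$ from \eqref{lin} and $X_j,Y_j,Z_j$ from \eqref{map}.
Then apply \eqref{map} with $k_1=-\mu$ and move the origin back.
\medskip

\noindent{\it Proof of Proposition} \ref{BT}. 1) The argument is of the kind used in \cite{KV}. The translation adds functions $\tau_1,\tau_2$ of $H,K$
to the variables \eqref{angles}. By the assumption on $\mu$ we have $x_*\ne0$, and \eqref{shift} gives
$$
d\int_{{\cal P}_2}^{{\cal P}_1}\frac{v\,dx}{2x}=\tau_1\,dH+\tau_2\,dK+\mu\,\frac{dx_*}{x_*}.
$$
So $\tau_1dH+\tau_2dK$ is closed, and the form $dt_1\wedge dH+dt_2\wedge dK$ is preserved.

2) Let $P_1+P_2$ and $\widetilde P_1+\widetilde P_2$ be the images of a point of $\cI$ under $\Phi_+$ and $\Phi_-$. Consider the function
$$
\Gamma=k_1X_2\,v-k_1^2X_2+(x-X_2)\,w-(Y_1Y_2-X_1T)\,x
$$
on $\cK$, whose poles are bounded by $3E$. It vanishes at the points $(0,\pm k_1k_2,k_1\pm k_2)$ that form $\phi(Q)$.
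Since $Y_1Y_2-X_1T=X_1z-k_1Y_2$, a comparison with \eqref{RR0} shows that the substitution $w=w(x)$, $v=v(x)$ turns $\Gamma$ into $zR(x)$. So $\Gamma$
vanishes at $P_1,P_2$. It is unchanged under $(k_1,v)\mapsto(-k_1,-v)$, so it also vanishes at $\iota(\widetilde P_1),\iota(\widetilde P_2)$.

For generic values of the variables and the parameters these six points are distinct. Indeed, $x_1,x_2$ are distinct and non-zero, and the same is
true for $\widetilde P_1,\widetilde P_2$. Moreover $P_i\ne\iota(\widetilde P_j)$, because for $Y_2=0$ and $Y_1X_2\neq0$ the polynomials $w(x)$ built with $\pm k_1$
differ by the non-zero constant $2k_1Y_1X_2/X_1$. Hence
$$
\phi(Q)+P_1+P_2+\iota(\widetilde P_1)+\iota(\widetilde P_2)\sim3E,
$$
that is, $\widetilde P_1+\widetilde P_2\sim P_1+P_2+\phi(Q)-E$. By continuity this holds on every smooth level with $c\ne0$. $\square$

\paragraph{Remark.} For the cubic case (i), the branch of the B\"acklund transformation attached to a point $Q=(\mu,\eta^*)$ was shown in \cite{EFH} to be
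the shift $Q-\upsilon(Q)$ on the Prym variety. The separation curve is written there as
$$
V^2=2h_1-\frac13\Big(U^2+\frac{3h_2}{\ell^2}\Big)^3-\frac23\sqrt{-3\ell^2}\,U .
$$
This is \eqref{K}, \eqref{par3} with $V=3v$ and $w=-\sqrt{-3\ell^2}\,U/27$, and in the normalization of \cite{EFH} one has $x_*=\eta^*/(9\mu)$.
By \eqref{shift}, for $\mu\neq0$ the isomorphism $\psi$ identifies the shift with the class $(U_*,V_*+3\mu)-(-U_*,V_*-3\mu)$, where
$$
U_*^2=-\frac{\eta^*}{3\mu}-\frac{3h_2}{\ell^2},\qquad V_*=-\frac{\sqrt{-3\ell^2}}{9\mu}\,U_* .
$$
This is the description asked for in the final remark of \cite{EFH}.

\end{document}
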